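\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Self-Similarity in the Circular Unitary Ensemble\\ via Majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, elementary proof of the self-similarity theorem of
  E.~Meckes and M.~Meckes, which compares the eigenvalue counts of an
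  $n\times n$ Haar unitary matrix with the rescaled counts of an
  $mn\times mn$ one. The two counts are governed by two Toeplitz
  matrices, and the spectrum of one majorizes that of the other. As a
  result, the Wasserstein distance between the counts is at most the
  difference of their variances. The proof needs only Weyl's formula
  for the eigenvalue density and linear algebra, and it removes the
  factor $\sqrt{mn}$ from the original bound.
\end{abstract}

\section{Introduction}

A matrix from the circular unitary ensemble (CUE) is a random unitary
matrix distributed according to Haar measure. Its eigenvalues lie on
the unit circle, and we take their arguments, the eigenangles, in
$[-\pi,\pi)$.

Coram and Diaconis \cite{CD} conjectured that these eigenvalues are
statistically self-similar: a run of consecutive eigenvalues of a large
CUE matrix, stretched around the whole circle, should look like the
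spectrum of a smaller one. An exact result in the same spirit is due to
Rains \cite{Rains}, who showed that the spectrum of the $m^{\mathrm{th}}$
power of an $mn\times mn$ CUE matrix is distributed as the union of $m$
independent $n\times n$ CUE spectra.

Meckes and Meckes \cite{MM} proved a version of the conjecture for
counting functions. For a measurable set $A\subseteq[-\pi,\pi)$, let
$\abs{A}$ be its Lebesgue measure, and let $\cN_{n,A}$ be the number of
eigenangles of an $n\times n$ CUE matrix which lie in $A$. Given a real
number $m\ge1$ for which $mn$ is an integer, put
\[
  \cN_A:=\cN_{n,A},\qquad \cN_A^{(m)}:=\cN_{mn,\,A/m}.
\]

\begin{thm}[{\cite[Theorem 2]{MM}}]\label{T:MM}
  If $\diam A\le\pi$, then
  \[
    d_{TV}\bigl(\cN_A,\cN_A^{(m)}\bigr)
    \le W_1\bigl(\cN_A,\cN_A^{(m)}\bigr)
    \le \frac{\sqrt{mn}\,\abs{A}\diam A}{6\pi}.
  \]
\end{thm}

Our purpose is to prove this theorem more simply. The argument gives
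the following bound, which implies Theorem \ref{T:MM} because
$\abs{A}\le\diam A$, $mn\ge1$, and $2\pi^2>6\pi$.

\begin{thm}\label{T:main}
  Let $\diam A\le\pi$. If $m$ is an integer, then
  \[
    W_1\bigl(\cN_A,\cN_A^{(m)}\bigr)
    \le \var\cN_A^{(m)}-\var\cN_A
    \le \frac{\abs{A}^2}{4\pi^2}.
  \]
  For every real $m\ge1$ with $mn$ an integer,
  $W_1\bigl(\cN_A,\cN_A^{(m)}\bigr)\le\abs{A}^2/(2\pi^2)$.
\end{thm}

In particular, for sets of diameter at most $\pi$ the two distributions
merge as soon as $\abs{A}\to0$, uniformly in $m$ and $n$, as was
conjectured in \cite{MM}.

The proof in \cite{MM} treats the eigenangles as determinantal point
processes. It represents each count as a sum of Bernoulli variables by a
theorem of Hough, Krishnapur, Peres and Vir\'ag \cite{HKPV}, compares
the spectra of two integral operators by the Hoffman--Wielandt
inequality, and estimates the difference of their kernels by Taylor
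expansion. Cai and Taljan \cite{CT} replaced the Hilbert--Schmidt norm
in that scheme by the trace norm, using a generalized Mirsky inequality.
Cai \cite{Cai} then estimated the trace norm distance from the CUE
kernel to the sine kernel by a series of rank-one operators. With the
triangle inequality, Cai's result already gives a bound of order
$(\diam A)^2$ for large $n$, with an unspecified constant.

We keep the Bernoulli sums, which for the CUE can be read off from a
Toeplitz determinant, but we need no point process theory, integral
operators, eigenvalue perturbation bounds or series expansions. What
replaces them is one observation: the Toeplitz matrix for $\cN_A^{(m)}$
has $m$ diagonal blocks, each equal to $1/m$ times the Toeplitz matrix
for $\cN_A$. This forces one list of Bernoulli parameters to be more
evenly spread than the other. Evening out two parameters costs no more
in $W_1$ than it adds to the variance, so only variances have to be
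computed.

The individual ingredients are known. The blocks come from sorting
frequencies modulo $m$, as is done in \cite[Proposition 10]{MM} to
compare joint intensities. The majorization for block matrices goes
back to Rotfel'd and Thompson, and we prove it by the decomposition of
Bourin and Lee (see \cite[Lemma 1.1]{BLL}). Proposition \ref{T:coins}
combines the transfer argument of Hardy, Littlewood and P\'olya
\cite{HLP} with the comparison of Bernoulli sums developed in
\cite{Hoeffding,KN,Gleser}; for distance bounds between convex-ordered
variables in general, see \cite{BV}. The variance estimate is that of
\cite[Theorem 9]{MM} (where the two variances appear interchanged), and
we reprove it. Our contribution is to see that, because of the
majorization, this variance estimate implies the whole theorem.

Section \ref{S:proof} contains the complete proof, followed by a
corollary on the sine kernel process. Section \ref{S:further}, which is
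not needed for the proof, shows that the order $\abs{A}^2$ is sharp and
that the diameter hypothesis cannot simply be dropped.

Finally, we recall the two distances. For integer-valued random
variables $X$ and $Y$,
\[
  d_{TV}(X,Y):=\sup_{B\subseteq\mathbb{Z}}\abs{\Prob[X\in B]-\Prob[Y\in B]},
  \qquad
  W_1(X,Y):=\inf\E\abs{X'-Y'},
\]
the infimum being over all couplings $(X',Y')$ of $X$ and $Y$. Every
coupling satisfies $d_{TV}(X,Y)\le\Prob[X'\ne Y']\le\E\abs{X'-Y'}$,
which gives the first inequality of Theorem \ref{T:MM}.

\section{Toeplitz matrices and the proof of Theorem \ref{T:main}}
\label{S:proof}

The one fact about Haar measure that we use is Weyl's formula (see
\cite[Theorem 3.1]{Meckes}): listed in random order, the eigenangles
$\theta_0,\dots,\theta_{n-1}$ of an $n\times n$ CUE matrix have density
\[
  \frac{1}{n!\,(2\pi)^n}
  \abs{\det\bigl[e^{ij\theta_\ell}\bigr]_{j,\ell=0}^{n-1}}^2
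  \qquad\text{on }[-\pi,\pi)^n.
\]
For $\lambda\in[0,1]^r$, let $X_\lambda$ denote a sum of independent
Bernoulli variables with means $\lambda_1,\dots,\lambda_r$, and write
$\norm{\lambda}^2=\sum_j\lambda_j^2$. The first proposition is a form of
Heine's classical identity.

\begin{prop}\label{T:toeplitz}
  The eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$ of the Hermitian
  matrix
  \[
    T_n(A):=\left[\frac{1}{2\pi}\int_A e^{i(j-k)x}\,dx\right]_{j,k=0}^{n-1}
  \]
  lie in $[0,1]$, and $\cN_{n,A}$ has the same distribution as
  $X_\lambda$.
\end{prop}

\begin{proof}
  For a unit vector $v$, we have
  $v^*T_n(A)v=\frac{1}{2\pi}\int_A\abs{\sum_k v_ke^{-ikx}}^2dx\in[0,1]$.
  Now let $h=1+(z-1)\mathbf{1}_A$, so that
  $z^{\cN_{n,A}}=\prod_\ell h(\theta_\ell)$. Expanding the determinant
  in Weyl's formula and its conjugate gives
  \begin{align*}
    \E z^{\cN_{n,A}}
    &=\frac{1}{n!}\sum_{\sigma,\tau}\sgn(\sigma\tau)\prod_\ell
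      \frac{1}{2\pi}\int_{-\pi}^{\pi}h(x)e^{i(\sigma(\ell)-\tau(\ell))x}\,dx\\
    &=\det\bigl(I+(z-1)T_n(A)\bigr)
     =\prod_j(1-\lambda_j+\lambda_jz)=\E z^{X_\lambda}.\qedhere
  \end{align*}
\end{proof}

The second proposition compares two Bernoulli sums when the parameters
of one majorize those of the other.

\begin{prop}\label{T:coins}
  Let $\lambda,\mu\in[0,1]^r$ with $\mu_1\ge\dots\ge\mu_r$, and suppose
  that
  \begin{equation}\label{E:maj}
    \mu_1+\dots+\mu_k\le\lambda_1+\dots+\lambda_k
    \quad\text{for all $k$, with equality for $k=r$.}
  \end{equation}
  Then
  $W_1(X_\lambda,X_\mu)\le\norm{\lambda}^2-\norm{\mu}^2
  =\var X_\mu-\var X_\lambda$.
\end{prop}

\begin{proof}
  The equality holds because
  $\var X_\lambda=\sum_j\lambda_j-\norm{\lambda}^2$. For the inequality,
  suppose that $\lambda\ne\mu$. By \eqref{E:maj} there is a first index
  $k$ with $\lambda_k<\mu_k$, and there is some $j<k$ with
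  $\lambda_j>\mu_j$. Form $\lambda'$ by moving the amount
  $t=\min(\lambda_j-\mu_j,\mu_k-\lambda_k)$ from $\lambda_j$ to
  $\lambda_k$. Then $\lambda'\in[0,1]^r$ still satisfies \eqref{E:maj},
  since its first $k-1$ entries are at least those of $\mu$ and its
  later partial sums are unchanged. It also agrees with $\mu$ in more
  places than $\lambda$ does.

  The move preserves $\lambda_j+\lambda_k$ and raises
  $\lambda_j\lambda_k$ by $\eps=t(\lambda_j'-\lambda_k)$, which is
  positive because $\lambda_j'\ge\mu_j\ge\mu_k>\lambda_k$. A sum of two
  independent Bernoulli variables with means $a,b$ takes the values
  $0,1,2$ with probabilities
  \[
    1-(a+b)+ab,\qquad (a+b)-2ab,\qquad ab.
  \]
  So for the $j^{\mathrm{th}}$ and $k^{\mathrm{th}}$ summands together,
  the move shifts mass $\eps$ from $1$ to each of $0$ and $2$. Keeping
  the other summands the same, we get
  \[
    W_1(X_\lambda,X_{\lambda'})\le2\eps=\norm{\lambda}^2-\norm{\lambda'}^2.
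  \]
  At most $r$ such moves lead to $\mu$, and the bounds telescope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
  First let $m$ be an integer. Put $T=T_n(A)$ and $S=T_{mn}(A/m)$, so
  that
  \[
    S_{jk}=\frac{1}{2\pi m}\int_A e^{i(j-k)x/m}\,dx.
  \]
  Let $\lambda$ and $\mu$ list the eigenvalues of $T$ and $S$ in
  nonincreasing order, with $\lambda$ padded by zeros to length $mn$.

  For each residue $p$ modulo $m$, the rows and columns of $S$ with
  indices congruent to $p$ form the matrix $T/m$. Hence, if $R_p$
  consists of the corresponding $n$ columns of $S^{1/2}$, then
  \[
    R_p^*R_p=\frac{T}{m}\qquad\text{and}\qquad S=\sum_{p=0}^{m-1}R_pR_p^*.
  \]
  Thus $S$ is a sum of $m$ Hermitian matrices, each with spectrum
  $\lambda/m$. The sum of the $k$ largest eigenvalues of a Hermitian
  matrix $M$ is subadditive in $M$, being the maximum of $\tr(QM)$ over
  orthogonal projections $Q$ of rank $k$ (Ky Fan's principle
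  \cite{Fan}). This gives \eqref{E:maj}, with equality for $k=mn$ by
  taking traces. Propositions \ref{T:toeplitz} and \ref{T:coins} now
  yield
  \[
    W_1\bigl(\cN_A,\cN_A^{(m)}\bigr)\le\var\cN_A^{(m)}-\var\cN_A
    =\norm{\lambda}^2-\norm{\mu}^2.
  \]

  Writing $u=(x-y)/2$, we have
  \[
    \norm{\mu}^2=\sum_{j,k}\abs{S_{jk}}^2
    =\frac{1}{4\pi^2}\int_A\int_A
      \Bigl|\frac1m\sum_{j=0}^{mn-1}e^{2iju/m}\Bigr|^2dx\,dy
    =\frac{1}{4\pi^2}\int_A\int_A\frac{\sin^2(nu)}{m^2\sin^2(u/m)}\,dx\,dy,
  \]
  and the case $m=1$ of this formula gives $\norm{\lambda}^2$. Therefore
  \begin{equation}\label{E:var}
    \var\cN_A^{(m)}-\var\cN_A
    =\frac{1}{4\pi^2}\int_A\int_A\sin^2(nu)
      \left(\frac{1}{\sin^2u}-\frac{1}{m^2\sin^2(u/m)}\right)dx\,dy.
  \end{equation}
  Since $\diam A\le\pi$, almost every pair $(x,y)$ has $0<\abs{u}<\pi/2$,
  and there $m\abs{\sin(u/m)}\le\abs{u}\le\abs{\tan u}$. So the
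  expression in parentheses is at most $\csc^2u-\cot^2u=1$, which proves
  the theorem for integer $m$.

  For general $m$, compare both $\cN_{n,A}$ and $\cN_{mn,A/m}$ with
  $\cN_{mn^2,A/(mn)}$. The ratios of the matrix sizes are the integers
  $mn$ and $n$, so by the case just proved each distance is at most
  $\abs{A}^2/(4\pi^2)$. The triangle inequality finishes the proof.
\end{proof}

As the bound does not depend on $m$, we may let $m\to\infty$. For a
bounded measurable $B\subseteq\R$, let $\mathcal{S}_B$ count the points
in $B$ of the determinantal process with kernel
$\frac{\sin\pi(x-y)}{\pi(x-y)}$. It is classical that
$\cN_{n,2\pi B/n}$ converges in distribution to $\mathcal{S}_B$ as
$n\to\infty$ (see \cite[Section 2]{MM} for references). We obtain Cai's
rate $n^{-2}$ \cite{Cai} with an explicit constant.

\begin{cor}
  If $B\subseteq[-n/2,n/2)$ and $\diam B\le n/2$, then
  \[
    W_1\bigl(\cN_{n,2\pi B/n},\mathcal{S}_B\bigr)\le\frac{\abs{B}^2}{n^2}.
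  \]
\end{cor}

\begin{proof}
  Apply Theorem \ref{T:main} to $A=2\pi B/n$ and let $m\to\infty$
  through the integers, using the lower semicontinuity of $W_1$ under
  convergence in distribution.
\end{proof}

\begin{rmk}
  A variant of Theorem \ref{T:MM}, with an unspecified constant and an
  additional factor $1-m^{-2}$, is also noted in \cite{MM}. Theorem
  \ref{T:main} contains that variant for $m\ge2$. We do not recover the
  additional factor for non-integer $m$ close to $1$.
\end{rmk}

\section{Some further comparisons}\label{S:further}

The hypothesis on $\diam A$ was used only to bound the right side of
\eqref{E:var}. The rest of the argument applies to every $A$, and it also
gives information in the opposite direction.

\begin{prop}\label{T:convex}
  Let $m$ be an integer and let $A\subseteq[-\pi,\pi)$ be measurable.
  Then $\E g(\cN_A)\le\E g\bigl(\cN_A^{(m)}\bigr)$ for every convex
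  function $g:\R\to\R$, and
  \[
    d_{TV}\bigl(\cN_A,\cN_A^{(m)}\bigr)\ge
    \frac12\left(1-\frac{n\abs{A}}{2\pi}\right)
    \Bigl(\var\cN_A^{(m)}-\var\cN_A\Bigr).
  \]
\end{prop}

\begin{proof}
  Each move in the proof of Proposition \ref{T:coins} raises the
  variance by $2\eps$. For any function $g$, it changes
  $\E g(X_\lambda)$ by
  \[
    \eps\,\E\bigl[g(Z)-2g(Z+1)+g(Z+2)\bigr],
  \]
  where $Z$ is the sum of the Bernoulli variables not involved in the
  move. This is nonnegative when $g$ is convex. When $g$ is the
  indicator of $\{0\}$, it equals $\eps\,\Prob[Z=0]$, and
  $\Prob[Z=0]\ge1-\E Z\ge1-\tr T_n(A)=1-\frac{n\abs{A}}{2\pi}$. Summing
  over the moves proves both claims.
\end{proof}

Take $m=2$ and $\abs{A}=2/n$. The expression in parentheses in
\eqref{E:var} is then $\frac14\sec^2(u/2)$, and
$\frac12(1-\frac1\pi)>\frac13$, so Proposition \ref{T:convex} gives
\[
  d_{TV}\bigl(\cN_A,\cN_A^{(2)}\bigr)\ge
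  \frac{1}{48\pi^2}\int_A\int_A\frac{\sin^2(nu)}{\cos^2(u/2)}\,dx\,dy.
\]
If $A=[-\frac1n,\frac1n]$, the integrand is at least
$n^2(x-y)^2/\pi^2$, and the distance is at least $\abs{A}^2/(72\pi^4)$.
Thus the bound in Theorem \ref{T:main} is sharp up to a constant factor
on these intervals.

If instead $A=[-\pi,-\pi+\frac1n]\cup[\pi-\frac1n,\pi)$, consider $x$
and $y$ in different components. Then $\abs{u}=\pi-v$ with
$0<v\le\frac1n$, and the integrand is
$\sin^2(nv)/\sin^2(v/2)\ge16n^2/\pi^2$. These pairs have measure
$2/n^2$, so the distance is at least $2/(3\pi^4)$ for every $n$, although
$\abs{A}\to0$. Some restriction on the diameter is therefore necessary.
The reason is that the two components are adjacent on the circle, while
their images in $A/2$ are far apart.

\begin{thebibliography}{99}

\bibitem{BLL}
J.-C. Bourin, E.-Y. Lee, and M. Lin, \emph{On a decomposition lemma for
positive semi-definite block-matrices}, arXiv:1202.0473 (2012).

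\bibitem{BV}
M.~V. Boutsikas and E. Vaggelatou, \emph{On the distance between
convex-ordered random variables, with applications}, Adv. in Appl.
Probab. \textbf{34} (2002), 349--374.

\bibitem{Cai}
M. Cai, \emph{Rates of bulk convergence for ensembles of classical
compact groups}, arXiv:2508.21274 (2025).

\bibitem{CT}
M. Cai and K. Taljan, \emph{Mesoscopic rates of convergence for
Hermitian unitary ensembles}, arXiv:2506.23417 (2025).

\bibitem{CD}
M. Coram and P. Diaconis, \emph{New tests of the correspondence between
unitary eigenvalues and the zeros of Riemann's zeta function}, J. Phys.
A \textbf{36} (2003), 2883--2906.

\bibitem{Fan}
K. Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear
transformations I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949),
652--655.

\bibitem{Gleser}
L.~J. Gleser, \emph{On the distribution of the number of successes in
independent trials}, Ann. Probab. \textbf{3} (1975), 182--188.

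\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G. P\'olya, \emph{Inequalities},
second ed., Cambridge University Press, 1952.

\bibitem{Hoeffding}
W. Hoeffding, \emph{On the distribution of the number of successes in
independent trials}, Ann. Math. Statist. \textbf{27} (1956), 713--721.

\bibitem{HKPV}
J.~B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag,
\emph{Determinantal processes and independence}, Probab. Surv.
\textbf{3} (2006), 206--229.

\bibitem{KN}
S. Karlin and A. Novikoff, \emph{Generalized convex inequalities},
Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem{Meckes}
E.~S. Meckes, \emph{The random matrix theory of the classical compact
groups}, Cambridge University Press, 2019.

\bibitem{MM}
E.~S. Meckes and M.~W. Meckes, \emph{Self-similarity in the circular
unitary ensemble}, Discrete Analysis 2016:9, arXiv:1507.05876.

\bibitem{Rains}
E.~M. Rains, \emph{Images of eigenvalue distributions under power maps},
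Probab. Theory Related Fields \textbf{125} (2003), 522--538.

\end{thebibliography}

\end{document}
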